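\documentclass[pra,12pt,tightenlines]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{Optimal quantumness witnesses for all states\\
in the tomographic--probability representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The quantumness test of Alicki and Van Ryn looks for observables with
$0\le A\le B$ and $\langle A^2\rangle>\langle B^2\rangle$. We find the
largest value of $\langle A^2\rangle-\langle B^2\rangle$ for every state in
every dimension and for every prescribed range of outcomes. In finite
dimension it is a sum of explicit algebraic terms, in which the $j$th largest
eigenvalue of the density matrix is paired with the $j$th smallest. An
optimal witness is built from one tomographic probability vector. For
outcomes in $[0,1]$ the violation never exceeds $(\sqrt5-2)/4$. This value is
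reached exactly by the states whose rank is at most half the dimension, and
it is the supremum for every state of an infinite-dimensional system.
\end{abstract}

\maketitle

\section{Introduction}

Whether a given device needs a quantum description is a practical question in
quantum information. Bell inequalities answer it for composite systems. For a
single system, Alicki and Van Ryn \cite{AVR} proposed to use the fact that
$0\le A\le B$ implies $A^2\le B^2$ for classical random variables but not for
operators \cite{Ogasawara}. The test has been carried out with single photons
\cite{Brida}. An experiment estimates second moments with an additive error,
so the usefulness of a witness depends on the size of
$\langle A^2\rangle-\langle B^2\rangle$ relative to the range of the outcomes.

It is known which states can violate the classical inequality: all except the
maximally mixed one \cite{APVR}. Equivalently, the inequality characterizes
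the trace \cite{SanoYatsu,BikTik}. Filippov and Man'ko \cite{FM} expressed
the test through spin tomograms and gave an explicit family of witnesses
covering all such qubit states. They later treated qudits and two-mode light
\cite{FM2}. Related witnesses based on anticommutators are studied in
\cite{Facchi,Fazio}.

Less is known about the size of the violation. For a pure qubit and
$0\le A\le B\le 1$, the value $0.0590$ was found numerically in \cite{AVR},
where the exact solution was left open. With the normalization $\Tr B=2$ the
pure-qubit optimum is $4/27$ \cite{APVR}. The closest result for mixed states
is due to Abed, Nikolaeva and Novikov \cite{ANN}. They showed that the best
constant in $\Tr\rho A^2\le\gamma\Tr\rho B^2$ is $\gamma=(G+1)^2/(4G)$, where
$G=(\lambda_{\max}+\lambda_{\min})/(2\sqrt{\lambda_{\max}\lambda_{\min}})$.
This ratio depends only on the extreme eigenvalues of $\rho$, and it diverges
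as $\lambda_{\min}\to0$. It does not determine the difference of the moments,
which turns out to involve the whole spectrum.

Our aim is to determine this difference completely. For a range of outcomes
$[a,b]$ with $0\le a<b$, we compute
\begin{equation}\label{defQ}
Q(\rho)=\sup\bigl\{\Tr\rho\,(A^2-B^2):\ a\le A\le B\le b\bigr\}
\end{equation}
for every $\rho$ and construct optimal observables. The main step is an
inequality between the $j$th positive and the $j$th negative eigenvalue of an
extremal witness. It shows that no choice of observables does better than a
direct sum of qubit witnesses.

\bigskip

In Sec.~\ref{sec:states} we recall tomograms and normalize the observables.
In Sec.~\ref{sec:tests} we state the formula for $Q(\rho)$ and prove that it
is an upper bound. In Sec.~\ref{sec:witnesses} we give witnesses that attain
it, and apply it to many copies of a state and to continuous variables.
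Section~\ref{sec:conclusions} contains the conclusions.

\section{States and ordered observables in the tomographic representation}
\label{sec:states}

Let $\rho$ be an $n\times n$ density matrix with eigenvalues
$\lambda_1\ge\dots\ge\lambda_n$. Its tomogram is the family of probability
vectors
\begin{equation}
w_j(u)=\langle j|u\rho u^\dagger|j\rangle,\qquad j=1,\dots,n,\quad u\in U(n).
\end{equation}
For $n=2$ this is the spin tomogram \cite{Dodonov,MankoMankoJETP} used in
\cite{FM}. Let $X=u_X^\dagger\diag(\chi_1,\dots,\chi_n)u_X$ be Hermitian, with
$\chi_1\ge\dots\ge\chi_n$. The vector $w(u_X)$ is the image of $\lambda$
under a doubly stochastic matrix. Birkhoff's theorem and the rearrangement
inequality therefore give the standard bound \cite{Bhatia}
\begin{equation}\label{trace}
\Tr\rho X=\sum_j w_j(u_X)\chi_j\le\sum_j\lambda_j\chi_j .
\end{equation}

To normalize a pair $a\le A\le B\le b$, put
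\begin{equation}
\ell=b-a,\qquad k=\frac{b+a}{b-a}\ge1,\qquad
A=a+\ell A_0,\qquad B=a+\ell(A_0+C).
\end{equation}
The setting of \cite{AVR} is $\ell=k=1$. The constraints say that $A_0$, $C$
and $D=1-A_0-C$ are positive semidefinite. With $\{\cdot,\cdot\}$ denoting
the anticommutator,
\begin{equation}\label{X}
A^2-B^2=\ell^2X,\qquad X=-C^2-(k-1)C-\{A_0,C\}.
\end{equation}
For fixed $C$, the operator $X$ is affine in $A_0$.

\section{Quantumness tests and their maximal violation}
\label{sec:tests}

In a classical model $A_0$ and $C$ are nonnegative functions, so $X\le0$.
A positive mean value of $X$ thus excludes such a model, under the
assumptions of the test discussed in \cite{APVR}.

We begin with a bound that does not depend on the state. Let
\begin{equation}
x_*=\frac{\sqrt{4k^2+1}-2k}{4},\qquad\text{so that}\qquad
x_*(k+x_*)=\frac1{16}.
\end{equation}
Substituting $D=1-A_0-C$ and expanding, one checks that
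\begin{equation}\label{sos}
4x_*(x_*-X)=(2x_*+C)A_0(2x_*+C)+(2x_*-C)D(2x_*-C)
+C\bigl(C-\tfrac12\bigr)^2 .
\end{equation}
Hence $X\le x_*$ on any Hilbert space.

For a mixed state the negative eigenvalues of $X$ matter as well. The
trade-off between positive and negative eigenvalues is described by a curve
$(x(c),y(c))$, $0\le c\le\frac12$. Put
\begin{equation}
\omega=c(1-c),\qquad \alpha=\sqrt{k^2-1+4c-3c^2},\qquad
\beta=\sqrt{k^2+2c-3c^2},
\end{equation}
\begin{equation}\label{xy}
x=\frac{c\alpha+(1-c)\beta-k}{2},\qquad
y=\frac{c\alpha-(1-c)\beta+k}{2},\qquad
p=\frac{\beta-\alpha}{2},\qquad q=\frac{\beta+\alpha}{2}.
\end{equation}
The definitions give
\begin{equation}\label{ab}
\beta^2-\alpha^2=1-2c,\qquad c\alpha^2+(1-c)\beta^2=k^2+\omega .
\end{equation}
Since $[(1-c)\beta\pm c\alpha]^2=c\alpha^2+(1-c)\beta^2
-\omega(\beta\mp\alpha)^2$, it follows that
\begin{equation}\label{rel}
\begin{gathered}
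x(k+x)=\omega\bigl(\tfrac14-p^2\bigr),\qquad
y(k-y)=\omega\bigl(q^2-\tfrac14\bigr),\\
x+y=c(q-p),\qquad 4pq=1-2c .
\end{gathered}
\end{equation}
Let $0<c<\frac12$. Then $4q^2\ge\alpha^2+\beta^2=2k^2-1+6\omega>1$, and so
$0<p<\frac12<q$. As $k+2x>0$ and $\omega\le\frac14$, relations (\ref{rel})
give $0<x\le x_*$ and $y>0$. The endpoints of the curve are $x(0)=y(0)=0$
and $x(\frac12)=x_*$, $y(\frac12)=k/2$.

For $0\le r\le1$ define
\begin{equation}\label{Fmax}
F(r)=\max_{0\le c\le1/2}\Bigl[\frac{1+r}2\,x(c)-\frac{1-r}2\,y(c)\Bigr]
=\max_{0\le c\le1/2}\frac{(1-c)\beta+rc\alpha-k}{2}.
\end{equation}
This maximum can be computed. For $0<c<\frac12$,
\begin{equation}
\frac{d}{dc}\bigl[(1-c)\beta+rc\alpha\bigr]
=(k^2-1+6\omega)\Bigl(\frac r\alpha-\frac1\beta\Bigr).
\end{equation}
The quantity $\alpha^2/(\beta^2-\alpha^2)=\alpha^2/(1-2c)$ is strictly
increasing, so $\alpha/\beta$ increases from $r_0=\sqrt{1-k^{-2}}$ to $1$.
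For $r\le r_0$ the maximum is at $c=0$ and equals zero. For $r>r_0$ it is
positive and lies at the point where $\alpha=r\beta$, that is,
\begin{equation}
3(1-r^2)c^2-2(2-r^2)c+1-k^2(1-r^2)=0 .
\end{equation}
For $r<1$ the sum of the roots exceeds $1$, so the smaller root is the
relevant one. In all cases the maximizer is
\begin{equation}\label{cr}
c(r)=\frac{\eta}{2-r^2+\sqrt{(2-r^2)^2-3(1-r^2)\eta}},\qquad
\eta=\max\{0,\,1-k^2(1-r^2)\},
\end{equation}
and (\ref{ab}) gives
\begin{equation}\label{F}
F(r)=\frac12\Bigl[\sqrt{(k^2+c-c^2)(1-c+r^2c)}-k\Bigr]_{c=c(r)} .
\end{equation}
Being a maximum of affine functions, $F$ is convex. Also $F\ge0$, $F(0)=0$
and $F(1)=x_*$. For $k=1$ one finds $F(r)=r^4/32+O(r^6)$ and
$F(1)=(\sqrt5-2)/4$.

\bigskip

\textbf{Theorem.} \emph{For every $n\times n$ density matrix $\rho$ and all
$0\le a<b$, the supremum in (\ref{defQ}) is attained and equals}
\begin{equation}\label{main}
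Q(\rho)=(b-a)^2\sum_{j=1}^{\lfloor n/2\rfloor}
(\lambda_j+\lambda_{n+1-j})\,
F\!\left(\frac{\lambda_j-\lambda_{n+1-j}}{\lambda_j+\lambda_{n+1-j}}\right),
\end{equation}
\emph{where $F$ is given by (\ref{cr}) and (\ref{F}) with $k=(b+a)/(b-a)$.
Terms with $\lambda_j=0$ are zero.}

\bigskip

By (\ref{Fmax}), the $j$th term of the sum is
\begin{equation}\label{term}
f_j=\max_{0\le c\le1/2}\bigl[\lambda_j\,x(c)-\lambda_{n+1-j}\,y(c)\bigr]\ge0 .
\end{equation}
The upper bound rests on the following statement.

\bigskip

\textbf{Pairing Lemma.} \emph{Suppose that all eigenvalues of $C$ lie in
$(0,1)$ and that $A_0=E\Pi E$, where $E=\sqrt{1-C}$ and $\Pi$ is an
orthogonal projector. Let $\chi_1\ge\dots\ge\chi_n$ be the eigenvalues of the
operator $X$ in (\ref{X}). Then for every $j$ and every $0<c\le\frac12$,}
\begin{equation}\label{pairing}
\chi_j\ge x(c)\quad\Longrightarrow\quad\chi_{n+1-j}\le-y(c).
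\end{equation}

\emph{Proof.} Since $x(c)\le x(\frac12)$ for all $c$, the case $c=\frac12$
follows from the others by continuity. Fix $0<c<\frac12$. We will show that
$y+X$ has no more positive eigenvalues than $x-X$.

Put $Z=\frac12-\Pi$, so that $Z^2=\frac14$ and $Z\ge-\frac12$. For real $z$
let
\begin{align}
M_z&=(Z-zC^{-1})^2-\tfrac14+z(k+z)(C-C^2)^{-1}\nonumber\\
&=z\bigl[zC^{-2}-\{Z,C^{-1}\}+(k+z)(C-C^2)^{-1}\bigr].
\end{align}
Because $E$ commutes with $C$ and $EZE=\frac12(1-C)-A_0$, we have
\begin{equation}\label{congr}
CE\,M_z\,EC=z\bigl[z(1-C)-C(1-C)+\{A_0,C\}+(k+z)C\bigr]=z(z-X).
\end{equation}
Thus $M_x$ is congruent to $x-X$, and $M_{-y}$ is congruent to $y+X$.

Introduce the positive numbers $\mu,\nu,\theta$ and the operator $\Delta$ by
\begin{equation}
\mu=\frac1{4p}-p,\qquad \nu=q-\frac1{4q},\qquad \theta=\frac\mu\nu,\qquad
\Delta=\omega(C-C^2)^{-1}-1\ge-1 .
\end{equation}
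From $4pq=1-2c$ we get
\begin{equation}\label{munu}
\mu+\nu=2(q-p)\frac{1-c}{1-2c},\qquad \mu-\nu=(p+q)\frac{2c}{1-2c}>0,
\end{equation}
so $\theta>1$. The first two relations in (\ref{rel}) give
\begin{equation}
M_x=(Z-xC^{-1})^2-p^2+p\mu\Delta,\qquad
M_{-y}=(Z+yC^{-1})^2-q^2-q\nu\Delta .
\end{equation}

Write $H[v]=\langle v|H|v\rangle$. Given a vector $\psi$, define vectors $s$,
$t$ and a linear map $L$ by
\begin{equation}
s-\theta t=\psi,\qquad q(s+\theta t)=(Z+yC^{-1})\psi,\qquad L\psi=s+t .
\end{equation}
We use the inequality
$\|v\|^2\ge2\operatorname{Re}\langle\zeta|v\rangle-\|\zeta\|^2$, which is an
equality for $\zeta=v$. Taking $v=(Z+yC^{-1})(s-\theta t)$ and
$\zeta=q(s+\theta t)=v$ gives
\begin{equation}\label{My}
\frac1q M_{-y}[\psi]=2(Z+yC^{-1}-q)[s]-2\theta^2(Z+yC^{-1}+q)[t]
-\nu\Delta[s-\theta t].
\end{equation}
Taking $v=(Z-xC^{-1})(s+t)$ and $\zeta=p(s-t)$ gives
\begin{equation}\label{Mx}
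\frac1p M_x[L\psi]\ge2(Z-xC^{-1}-p)[s]-2(Z-xC^{-1}+p)[t]+\mu\Delta[s+t].
\end{equation}
Subtract (\ref{My}) from (\ref{Mx}). The mixed term
$2(\mu-\theta\nu)\operatorname{Re}\langle s|\Delta|t\rangle$ vanishes by the
choice of $\theta$, and we are left with
\begin{equation}\label{diff}
\frac1pM_x[L\psi]-\frac1qM_{-y}[\psi]\ge H_1[s]+H_2[t],
\end{equation}
where
\begin{align}
H_1&=2(q-p)-2(x+y)C^{-1}+(\mu+\nu)\Delta,\\
H_2&=2(\theta^2-1)Z+2(x+\theta^2y)C^{-1}+2\theta^2q-2p
+(\mu+\theta^2\nu)\Delta .
\end{align}

The operator $H_1$ is a function of $C$ alone. Using $x+y=c(q-p)$,
Eq.~(\ref{munu}) and the scalar identity
$(1-2c)(g-c)(1-g)+(1-c)[\omega-g(1-g)]=c(g-c)^2$, we obtain
\begin{equation}
H_1=\frac{2c(q-p)}{1-2c}\,(C-c)^2(C-C^2)^{-1}\ge0 .
\end{equation}
In $H_2$ we use $\theta>1$, $Z\ge-\frac12$, $C^{-1}\ge0$ and $\Delta\ge-1$:
\begin{align}
H_2&\ge\theta^2(2q-1-\nu)-(\mu+2p-1)
=\theta^2\frac{(q-\frac12)^2}{q}-\frac{(\frac12-p)^2}{p}\nonumber\\
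&=\mu^2\Bigl[\frac{q}{(q+\frac12)^2}-\frac{p}{(p+\frac12)^2}\Bigr]
=\frac{\mu^2(q-p)(\frac14-pq)}{(q+\frac12)^2(p+\frac12)^2}>0 .
\end{align}

So (\ref{diff}) shows that $M_{-y}/q\le L^\dagger M_xL/p$. If $M_{-y}$ is
positive definite on a subspace, then $L$ is injective on that subspace and
$M_x$ is positive definite on its image. By (\ref{congr}) and Sylvester's law
of inertia, $y+X$ has no more positive eigenvalues than $x-X$. If
$\chi_j\ge x$, then $x-X$ has at most $n-j$ positive eigenvalues. The same is
then true of $y+X$, which means $\chi_{n+1-j}\le-y$. \hfill$\square$

\bigskip

\emph{Proof of the upper bound in the Theorem.} We must show that
$\Tr\rho X\le\sum_jf_j$ for all admissible $A_0$ and $C$. The pair
$\bigl((1-\varepsilon)A_0,\,(1-\varepsilon)C+\varepsilon/2\bigr)$ is also
admissible for $0<\varepsilon<1$. By continuity we may therefore assume that
the eigenvalues of $C$ lie in $(0,1)$. Then $0\le E^{-1}A_0E^{-1}\le1$, so
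this operator is a convex combination of projectors. Since $X$ is affine in
$A_0$, it suffices to treat $A_0=E\Pi E$, where the lemma applies.

Let $j\le n/2$. If $\chi_j\le0$, then $\chi_{n+1-j}\le0$ too, and
\begin{equation}\label{pairbound}
\lambda_j\chi_j+\lambda_{n+1-j}\chi_{n+1-j}\le f_j
\end{equation}
holds trivially. If $\chi_j>0$, then $\chi_j\le x_*$ by (\ref{sos}). By the
intermediate value theorem, $\chi_j=x(c)$ for some $0<c\le\frac12$. The lemma
gives $\chi_{n+1-j}\le-y(c)$, and (\ref{pairbound}) follows from
(\ref{term}). For odd $n$ the middle eigenvalue of $X$ cannot be positive,
because the lemma would then force it to be negative. Summing
(\ref{pairbound}) and using (\ref{trace}) proves the bound. \hfill$\square$

\bigskip

The reduction to projectors is essential, since (\ref{pairing}) fails for
general ordered pairs. For example, let $J$ be the $3\times3$ matrix of ones
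and $T=\diag(1,2,3)$. The matrix $\{J,T\}$ has one positive eigenvalue, one
negative eigenvalue, and the null vector $v=(1,-2,1)$. As $Tv$ is not
parallel to $v$, there is $K>0$ with
$\operatorname{Re}\langle Tv|Kv\rangle<0$. For $A=J+\delta K$ with small
$\delta>0$, the matrix $\{A,T\}$ has two negative eigenvalues. For
$B=A+\varepsilon T$ with small $\varepsilon>0$, the matrix $A^2-B^2$ then has
two positive eigenvalues out of three, and this persists after rescaling to
the range $[0,1]$.

\section{Optimal quantumness witnesses}
\label{sec:witnesses}

We now show that each point of the curve (\ref{xy}) is realized by a qubit.
As in the pure-state optima of \cite{AVR,APVR}, we take $A_0$ and $C$ of rank
one. For $0<c\le\frac12$ let
\begin{equation}
h=\frac{k+c-\beta}{2c}=\frac{k-1+2c}{k+c+\beta}\in(0,1),
\end{equation}
\begin{equation}\label{qubit}
A_0=\begin{pmatrix}(1-c)h&\sqrt{(1-c)h(1-h)}\\
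\sqrt{(1-c)h(1-h)}&1-h\end{pmatrix},\qquad
C=\begin{pmatrix}c&0\\0&0\end{pmatrix}.
\end{equation}
Here $A_0=E\Pi E$, where $\Pi$ projects onto $(\sqrt h,\sqrt{1-h})$. Hence
$0\le A_0\le1-C$ and the pair is admissible. Equation (\ref{X}) gives
\begin{equation}
X=-\begin{pmatrix}\sigma&\tau\\ \tau&0\end{pmatrix},\qquad
\sigma=k-(1-c)\beta=y-x,\qquad 4\tau^2=(1-c)\bigl[c^2-(k-\beta)^2\bigr],
\end{equation}
with $\tau>0$. By (\ref{ab}),
\begin{equation}
\sigma^2+4\tau^2=c\bigl[k^2+\omega-(1-c)\beta^2\bigr]=c^2\alpha^2=(x+y)^2 .
\end{equation}
Thus $\tau=\sqrt{xy}$, and
\begin{equation}
OXO^{T}=\begin{pmatrix}x&0\\0&-y\end{pmatrix},\qquad
O=\frac1{\sqrt{x+y}}\begin{pmatrix}\sqrt x&-\sqrt y\\
\sqrt y&\sqrt x\end{pmatrix}.
\end{equation}
Define $A_c=a+\ell\,OA_0O^T$ and $B_c=A_c+\ell\,OCO^T$. For $c=0$ take both
operators equal to $a$. Then $a\le A_c\le B_c\le b$ and
\begin{equation}\label{block}
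A_c^2-B_c^2=\ell^2\diag\bigl(x(c),-y(c)\bigr).
\end{equation}

For $a=0$, $b=1$ and $c=\frac12$, the eigenvalues of $A_c$ are $0$ and
$(\sqrt5+1)/4\approx0.809$. Those of $B_c$ are $(\sqrt5-1)/4\approx0.309$ and
$1$, and the violation is $(\sqrt5-2)/4\approx0.0590$. These are the numbers
reported in \cite{AVR}. By (\ref{sos}), no larger system can improve on them.

\bigskip

The optimal test has a purely tomographic form. Suppose that the vector
$w(u)$ has been measured for one $u$, and label the outcomes so that
$w_1\ge\dots\ge w_n$. For $j\le n/2$ put
\begin{equation}
r_j=\frac{w_j-w_{n+1-j}}{w_j+w_{n+1-j}},
\end{equation}
with $r_j=0$ if $w_j=0$. On the span of $u^\dagger|j\rangle$ and
$u^\dagger|n+1-j\rangle$, let $A$ and $B$ act as $A_{c(r_j)}$ and
$B_{c(r_j)}$. If $n$ is odd, let both act as $a$ on the remaining vector.
By (\ref{block}), $A^2-B^2$ is diagonal in the measured basis. Therefore
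\begin{equation}\label{tomo}
\langle A^2\rangle-\langle B^2\rangle
=\ell^2\sum_{j\le n/2}(w_j+w_{n+1-j})F(r_j),
\end{equation}
whatever the off-diagonal elements of $u\rho u^\dagger$ are. When $u$
diagonalizes $\rho$, we have $w_j=\lambda_j$, and (\ref{tomo}) equals the
right-hand side of (\ref{main}). This completes the proof of the Theorem. It
also shows that $Q(\rho)$ is the maximum of (\ref{tomo}) over $u$.

\bigskip

We turn to the consequences of (\ref{main}).

\textbf{Detection threshold.} The argument of $F$ in (\ref{main}) is largest
for $j=1$, and $F(r)>0$ exactly when $r>r_0$. Hence
\begin{equation}
Q(\rho)>0\quad\Longleftrightarrow\quad
\frac{\lambda_1-\lambda_n}{\lambda_1+\lambda_n}>\frac{2\sqrt{ab}}{a+b}.
\end{equation}
For $a=0$ this is the criterion $\rho\ne1/n$ of \cite{APVR}. For $a>0$ it
matches the known condition for the positivity of $\{\rho,A\}$
\cite{Strang,ANN}. Formula (\ref{main}) gives the size of the violation above
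this threshold.

\textbf{Sharp bounds.} Let
$R=\sum_{j\le n/2}(\lambda_j-\lambda_{n+1-j})$. Since $F$ is convex with
$F(0)=0$ and $F(1)=x_*$, Jensen's inequality and $F(r)\le x_*r$ give
\begin{equation}\label{bounds}
F(R)\le Q(\rho)/\ell^2\le x_*R .
\end{equation}
For even $n$, the lower bound is attained by the spectrum $(1\pm R)/n$ with
equal multiplicities. Now let $\Lambda(\rho)$ be the sum of the
$\lceil n/2\rceil$ smallest eigenvalues of $\rho$. We have $1-R\ge\Lambda$.
Combining this with (\ref{bounds}), and choosing $c=\frac12$ in (\ref{term})
for the opposite direction, we obtain
\begin{equation}\label{gap}
x_*\Lambda(\rho)\le x_*-Q(\rho)/\ell^2\le(x_*+k/2)\,\Lambda(\rho).
\end{equation}
Thus $Q(\rho)=\ell^2x_*$ if and only if $\operatorname{rank}\rho\le n/2$.

For comparison, consider a witness that acts only on a two-dimensional
subspace, as in the extension to qudits used in \cite{APVR,FM}. Since
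$\Tr X\le0$, it has at most one positive eigenvalue, and its violation is at
most $\ell^2x_*\lambda_1$. For a state proportional to a projector of rank
$n/2$, the optimum (\ref{main}) is larger by a factor $n/2$.

\textbf{Many copies.} If $\rho$ is singular, then $\rho^{\otimes N}$ meets
the rank condition for all large $N$. If $\rho$ is invertible, then
\begin{equation}\label{rate}
\lim_{N\to\infty}\frac1N\ln\bigl[\ell^2x_*-Q(\rho^{\otimes N})\bigr]=-\Gamma,
\qquad \Gamma=-\frac1n\sum_{j=1}^n\ln(n\lambda_j).
\end{equation}
Here $\Gamma$ is the relative entropy of $1/n$ with respect to $\rho$, which
is positive unless $\rho=1/n$. To prove (\ref{rate}) we use the usual
argument for Stein's lemma. Fix $\varepsilon>0$. By the law of large numbers,
for large $N$ at least three quarters of the $n^N$ eigenvalues of
$\rho^{\otimes N}$ lie between $n^{-N}e^{-N(\Gamma+\varepsilon)}$ and
$n^{-N}e^{-N(\Gamma-\varepsilon)}$. Therefore
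$\frac14e^{-N(\Gamma+\varepsilon)}\le\Lambda(\rho^{\otimes N})\le
e^{-N(\Gamma-\varepsilon)}$, and (\ref{gap}) gives the claim. So the optimal
violation approaches its absolute maximum exponentially fast. For additive
observables, in contrast, the violation is $O(1/N)$ \cite{APVR}.

\textbf{Continuous variables.} For every density operator on an
infinite-dimensional Hilbert space,
\begin{equation}
Q(\rho)=\ell^2x_* .
\end{equation}
The upper bound is (\ref{sos}). For the lower bound, choose orthonormal
eigenvectors $e_1,e_2,\dots$ with eigenvalues
$\lambda_1\ge\lambda_2\ge\dots$ summing to $1$. Use the pair $A_{1/2}$,
$B_{1/2}$ on the span of $e_j$ and $e_{N+j}$ for each $j\le N$, and set
$A=B=a$ on the orthogonal complement. The violation is
\begin{equation}
\ell^2\Bigl(x_*\sum_{j\le N}\lambda_j-\frac k2\sum_{N<j\le2N}\lambda_j\Bigr),
\end{equation}
which tends to $\ell^2x_*$ as $N\to\infty$. This applies, for instance, to a
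thermal state of an oscillator at any finite temperature. The property
detected by the test is thus different from nonclassicality of the
Glauber--Sudarshan function.

\section{Conclusions}
\label{sec:conclusions}

We have solved the optimization problem for the quantumness test of
\cite{AVR}, for all states and all ranges of outcomes. The maximal violation
is given by (\ref{main}). It is attained by a direct sum of the qubit
witnesses (\ref{block}), with parameters read off from the tomogram. Their
optimality among all observables follows from the Pairing Lemma, which forces
every positive eigenvalue of an extremal $A^2-B^2$ to be accompanied by its
own sufficiently negative eigenvalue. The proof uses the fact that $A^2-B^2$
is affine in $A$ when $B-A$ is fixed. It therefore does not cover tests based
on higher moments, and we do not know whether a pairing formula holds for
them.

\end{document}
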